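# Sparse matrix multiplication in the Congested Clique without a routing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel, Leitersdorf and Turner proved that two $n\times n$ matrices $S,T$ over a semiring can be multiplied deterministically in $O((\mathrm{nz}(S)\,\mathrm{nz}(T))^{1/3}/n+1)$ rounds of the Congested Clique, where $\mathrm{nz}$ counts nonzero entries. We give a short proof that uses no outside result, not even Lenzen's routing or sorting theorems. It needs one greedy rule for cutting a sequence into intervals, and the fact that consecutive integers are spread evenly modulo $n$.

## 1. Introduction

The Congested Clique has nodes $V=\{0,\dots,n-1\}$. In each synchronous round, each node may send a different $O(\log n)$-bit message to every node. Local computation is free.

In the multiplication problem, node $v$ starts with row $v$ of $S$ and row $v$ of $T$, and must output row $v$ of $P=ST$. As in earlier work, a semiring element fits in $O(\log n)$ bits. The nodes know nothing in advance about the number or positions of the nonzeros in other rows.

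**Theorem** ([1, Theorem 1]). *Over any semiring, $P=ST$ can be computed deterministically in*

$$O\!\left(\frac{\mathrm{nz}(S)^{1/3}\,\mathrm{nz}(T)^{1/3}}{n}+1\right)$$

*rounds.*

### Previous proofs

For dense matrices, Censor-Hillel et al. [2] obtained $O(n^{1/3})$ rounds from the classical 3D algorithm. That algorithm cuts the cube of products $S[x,k]\,T[k,y]$ into boxes and gives one box to each node. For sparse matrices, one must find boxes that each need few nonzeros, and then deliver those nonzeros without congestion.

The original proof [1] permutes the rows of $S$ and the columns of $T$ into balanced bands. Each pair of bands gets a team of nodes, which computes its own partition of the middle index $k$. The entries are redistributed to balance the senders. A request-and-reply protocol then tells the senders where to send them. Delivery relies on Lenzen's routing theorem [3].

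The simplest later proof I know is that of Censor-Hillel, Dory, Korhonen and Leitersdorf [4, Section 2.1]. They streamline [1] and prove a stronger bound that also exploits sparsity of the output. Their steps for balancing the output are not needed for the theorem above. What remains still uses three partition lemmas, a separate partition of the middle index computed by each team, a rebalancing of the senders, and the primitives of [3].

Related results in other models include [5] for the MPC model, and [6] for the low-bandwidth model with a sparsity pattern known in advance.

### What is new

The bound is that of [1]. The contribution is a simpler algorithm and proof, based on one observation:

> Cut the middle index first. The number of resulting slabs is at most a constant times the number of rounds allowed. So we can afford to prepare the slabs one at a time, using the whole network for each.

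For a single slab, one round broadcasts all its row and column counts. Two more rounds deal its nonzeros to the nodes in cyclic order. After that, every node knows the entire partition, and every submatrix that will be needed is already spread evenly over the network.

| Task | In [1] | Here |
|---|---|---|
| Find the boxes | permute both matrices; each team computes a partition | every node applies one greedy rule to public counts |
| Balance the senders | split rows and columns into subsequences and assign them | entry number $z$ goes to node $z \bmod n$ |
| Find the recipients | request-and-reply protocol | already known to everyone |
| Deliver the entries | Lenzen's routing theorem | direct links |
| Collect the output | Lenzen's routing theorem | add up $P[x,y]$ at node $(qx+y)\bmod n$ |

The proof covers every $n$ and every density, with no divisibility assumptions.

The individual devices are old. Greedy interval cutting appears in [4, Lemma 6]. Letting one partition depend on a part of another is the idea of partition trees [7]. Viewing a 3D algorithm as layers of 2D algorithms is standard; see [8]. Cyclic dealing is used by Dolev, Lenzen and Peled [9], who credit Chechik. The map $(qx+y)\bmod n$ is the skewed array storage of Budnik and Kuck [10]. Everything we need is proved below.

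## 2. Preliminaries

Write $A[X,Y]$ for the submatrix of $A$ with rows $X$ and columns $Y$. A message holds either two counts, or one semiring element labelled with its matrix and position. To *broadcast* is to send the same message to every node. All messages go directly from sender to recipient. So a step takes at most $m$ rounds if no node has more than $m$ messages for any single recipient.

Every congestion bound will follow from this fact:

$$\text{Among } m \text{ consecutive integers, at most } \lceil m/n\rceil \text{ have any given residue modulo } n. \tag{$*$}$$

**Lemma 1 (greedy cutting).** *Let each $v\in V$ have a weight $w_v\in[0,n]$. Let $W\ge n$, and let $\ell\ge1$ be an integer. Partition $V$ from left to right, each time taking the longest interval of length at most $\ell$ and weight at most $2W$. This partition, denoted $\mathrm{Cut}(w,W,\ell)$, has at most*

$$\frac{\sum_v w_v}{W}+\left\lceil \frac n\ell\right\rceil$$

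*intervals.*

*Proof.* Each weight is at most $W$. Hence each interval is nonempty, and each interval except the last has weight greater than $W$ or length exactly $\ell$. Among these, at most $\sum_v w_v/W$ are of the first kind. At most $\lfloor (n-1)/\ell\rfloor=\lceil n/\ell\rceil-1$ are of the second. ∎

Each box will produce an output block with at most $p$ rows and $q$ columns. The next lemma chooses these two numbers. Put

$$M=\max\{\,n,\ (\mathrm{nz}(S)\,\mathrm{nz}(T))^{1/3}\,\}.$$

**Lemma 2 (block size).** *There are integers $p,q\in[1,n]$ whose product $L=pq$ satisfies*

$$n\le L\le 4M,\qquad \mathrm{nz}(S)\le qL,\qquad \mathrm{nz}(T)\le pL. \tag{1}$$

*Proof.* Since $\mathrm{nz}(S)\,\mathrm{nz}(T)\le M^3\le n^4$, there are reals $s\in[\mathrm{nz}(S),n^2]$ and $t\in[\mathrm{nz}(T),n^2]$ with $st=M^3$. The numbers $t/M$ and $s/M$ are at most $n$, and their product is $M\ge n$. So both are at least $1$.

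Take $p=\lceil t/M\rceil$ and $q=\lceil s/M\rceil$. Then $M\le L\le4M$, and therefore $qL\ge s$ and $pL\ge t$. ∎

Set $r=L/n$, so that $1\le r\le 4M/n$. It suffices to compute $P$ in $O(r)$ rounds.

## 3. Proof of the theorem

**Step 1: cut the middle index into slabs.** Each node $k$ sends $T[k,y]$ to node $y$, for every $y$. Now each node also knows its column of $T$. Each node then broadcasts the numbers of nonzeros in its row of $S$ and its row of $T$. This takes two rounds in all.

Every node computes the lexicographically first pair $(p,q)$ allowed by Lemma 2. It also computes $\mathrm{Cut}(w,pn,n)$ for the weights $w_k=\mathrm{nz}(T[k,V])$. Call these intervals *slabs*. By Lemma 1 and (1), there are at most $pL/(pn)+1\le 2r$ slabs. Each slab $K$ satisfies

$$\mathrm{nz}(T[K,V])\le 2pn. \tag{2}$$

**Step 2: deal the entries.** For each slab $K$ in turn, do the following.

- Each node $v$ broadcasts $\mathrm{nz}(S[v,K])$ and $\mathrm{nz}(T[K,v])$.
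- Number the nonzeros of $S[V,K]$ as $0,1,2,\dots$, **row by row**. Separately, number the nonzeros of $T[K,V]$ as $0,1,2,\dots$, **column by column**. By adding up the counts of the nodes before it, node $v$ finds the numbers of the nonzeros in $S[v,K]$ and $T[K,v]$.
- Node $v$ sends each of these nonzeros to node $z\bmod n$, where $z$ is its number.

In each matrix, the entries sent by $v$ carry at most $n$ consecutive numbers. By $(*)$, they go to distinct nodes. So each slab takes three rounds, and the step takes at most $6r$ rounds.

**Step 3: form the boxes.** This step needs no communication. For each slab $K$, every node uses the counts from Step 2 to compute two partitions of $V$:

- the *row bands* of $K$, given by $\mathrm{Cut}(w,L,p)$ with $w_x=\mathrm{nz}(S[x,K])$;
- the *column bands* of $K$, given by $\mathrm{Cut}(w,L,q)$ with $w_y=\mathrm{nz}(T[K,y])$.

A *box* is a triple $(I,K,J)$, where $K$ is a slab, $I$ is one of its row bands, and $J$ is one of its column bands. By construction,

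$$|I|\le p,\qquad |J|\le q,\qquad \mathrm{nz}(S[I,K])\le 2L,\qquad \mathrm{nz}(T[K,J])\le 2L. \tag{3}$$

By Lemma 1 and (2), the number of column bands of any one slab is at most

$$\frac{2pn}{L}+\left\lceil\frac nq\right\rceil\le\frac{4n}{q}.$$

By Lemma 1 and (1), the number of row bands of all slabs together is at most

$$\frac{\mathrm{nz}(S)}{L}+2r\left\lceil\frac np\right\rceil\le q+\frac{4rn}{p}=5q.$$

Hence there are at most $5q\cdot 4n/q=20n$ boxes. List them in lexicographic order and assign them to the nodes cyclically. Each node *owns* at most $20$ boxes, and everyone knows the owner of every box.

**Step 4: deliver the entries.** For each box $(I,K,J)$, each node sends the box's owner those nonzeros of $S[I,K]$ and $T[K,J]$ that it was dealt in Step 2.

Since $I$ is an interval of rows, the nonzeros of $S[I,K]$ carry consecutive numbers. By (3) and $(*)$, each node was dealt at most $\lceil 2L/n\rceil=\lceil 2r\rceil$ of them. The same holds for $T[K,J]$, since $J$ is an interval of columns. An owner has at most $20$ boxes, so no node has more than $40\lceil 2r\rceil$ messages for it. The step takes at most $40\lceil 2r\rceil$ rounds.

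**Step 5: multiply.** The owner of $(I,K,J)$ now knows $S[I,K]$ and $T[K,J]$, since every entry it did not receive is zero. For each $(x,y)\in I\times J$, it computes

$$P_K[x,y]=\sum_{k\in K}S[x,k]\,T[k,y]$$

and sends this value to node $(qx+y)\bmod n$.

Write $x=\min I+i$ and $y=\min J+j$. By (3), $0\le i<p$ and $0\le j<q$, so the numbers $qi+j$ are distinct elements of $\{0,\dots,L-1\}$. Within the box, $qx+y$ differs from $qi+j$ by a constant. By $(*)$, each box therefore sends at most $\lceil r\rceil$ values to any one node. The step takes at most $20\lceil r\rceil$ rounds.

**Step 6: add and return.** For each position $(x,y)$ and each slab $K$, exactly one box $(I,K,J)$ has $(x,y)\in I\times J$. So node $(qx+y)\bmod n$ has received $P_K[x,y]$ exactly once for every slab $K$. The slabs partition $V$, so

$$\sum_K P_K[x,y]=\sum_{k\in V}S[x,k]\,T[k,y]=P[x,y].$$

The node computes this sum and sends it to node $x$. For fixed $x$, the numbers $qx+y$ with $y\in V$ are $n$ consecutive integers. By $(*)$, each node has just one value for node $x$, so the step takes one round.

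Every node $x$ now holds row $x$ of $P$. All nodes know $r$ and the slabs after Step 1, so they agree on when each step ends. The total number of rounds is at most

$$3+6r+40\lceil2r\rceil+20\lceil r\rceil=O(r)=O\!\left(\frac{\mathrm{nz}(S)^{1/3}\,\mathrm{nz}(T)^{1/3}}{n}+1\right).\qquad∎$$

## 4. Scope

A footnote to the theorem in [1] allows any single agreed element $e$ to play the role of zero. Our proof covers this version too. Read "nonzero" as "different from $e$", and in Step 5 fill the missing positions with $e$. Each owner reconstructs its two submatrices exactly, so no algebraic property of $e$ is used.

The proof does not use subtraction or commutativity of multiplication. Each node performs polynomially many integer and semiring operations. The output-sensitive strengthening in [4] is a different statement and is not claimed here.
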